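\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Comment}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\hat}{\widehat}

\title{On the Optimal Complexity of Sampling from\\ Approximately Normal Posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belloni and Chernozhukov bounded the running time of Metropolis random walks for posteriors and quasi-posteriors on $\RR^d$ whose logarithm is a quadratic up to an additive error $\epsilon_1$ and a relative error $\epsilon_2$. The density may be discontinuous and far from log-concave. Their bound is the product of a polynomial in $d$ and an exponential in the errors, and so are the bounds that follow from later work. They asked whether other walks can do better, and they asked for lower bounds.

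We determine the complexity of this problem up to logarithmic factors, and we find that it is a sum. Let $\Gamma=e^{2\epsilon_1}\{(1+\epsilon_2)/(1-\epsilon_2)\}^{d/2}$. Every algorithm needs $\Omega(d+\Gamma)$ evaluations of the density. Conversely, $O((d\ln d+\Gamma)\ln^{C}(\Gamma/\varepsilon))$ evaluations, burn-in included, give total variation error $\varepsilon$, without knowledge of the mean or the covariance of the approximating normal law. The algorithm is a Metropolis chain that moves on random low-dimensional sections. Metropolis walks with spherically symmetric increments, the canonical Gaussian walk among them, can require order $d\,\Gamma$ steps however they are tuned.
\end{abstract}

\section{Introduction}

Bayesian and quasi-Bayesian estimators are usually computed by Markov Chain Monte Carlo (MCMC). They are most attractive when the likelihood or criterion function is too irregular to optimize. Large sample theory says that even then the posterior is close to a normal density. This paper asks how many evaluations of the criterion function are needed to sample from the posterior, as a function of the dimension and of the quality of the normal approximation.

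A typical example is the quasi-posterior of Chernozhukov and Hong \cite{CH}, which is proportional to
\[
\exp\Big\{-\Big\|n^{-1/2}\sum_{i=1}^n \big(\alpha-1\{Y_i\le X_i^\top\theta\}\big)Z_i\Big\|^2\Big\},\qquad \theta\in\RR^d,
\]
in instrumental quantile regression. This function is piecewise constant, so only its values carry information. After localization, its logarithm differs from a quadratic $-x^\top Jx/2$ by at most $\epsilon_1+\epsilon_2\,x^\top Jx/2$ on a ball $K$ with radius of order $\sqrt d$.

Belloni and Chernozhukov \cite{BC} took this approximation as their hypothesis. Put $\beta=\exp(-2\epsilon_1-\epsilon_2\sup_{x\in K}x^\top Jx)$. Their main result, Theorem~2 of \cite{BC}, shows that the Gaussian random walk reaches accuracy $\varepsilon$ from an $M$-warm start in
\begin{equation}\label{eq:BC}
O\big(\beta^{-4}\,d^2\ln(M/\varepsilon)\big)
\end{equation}
steps. When $\beta\to1$, their total running time is $O(d^3\ln d)$. They left open whether other walks have better rates, whether lower bounds can be proved, and how best to exploit the closeness to normality.

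We answer these questions up to logarithmic factors. The relevant measure of non-normality is
\begin{equation}\label{eq:Gamma}
\Gamma=e^{2\epsilon_1}\Big(\frac{1+\epsilon_2}{1-\epsilon_2}\Big)^{d/2},
\end{equation}
which is at most $1/\beta$ when $\epsilon_2$ is small. We show that about
\[
d+\Gamma
\]
evaluations are necessary and sufficient. The cost of the dimension and the cost of the irregularity add. In particular, the density may depart from the normal one by a factor as large as $d$ at only a polylogarithmic price.

The earlier bounds known to us multiply these two costs. For smooth strongly log-concave targets, Dwivedi et al.\ \cite{DCWY}, Chen et al.\ \cite{CDWY} and Andrieu et al.\ \cite{ALPW} showed that the Gaussian walk depends essentially linearly on $d$, and Liu and Tong \cite{LT} added Lipschitz non-smooth terms. Bounded perturbations are handled by the comparison of Holley and Stroock \cite{HS}; see \cite{MP,KR} for Metropolis chains. Together, \cite{ALPW} and \cite{MP} give a relaxation time of order $d\,e^{2\epsilon_1}$ when $\epsilon_2=0$ and the approximation holds on all of $\RR^d$. This product is the benchmark, and we show that no tuning of the walk improves it. The bounds of Applegate and Kannan \cite{AK} and Belloni et al.\ \cite{BLNR} for nearly log-concave densities are also products. Tang and Yang \cite{TY} obtain order $d^{1/3}$ iterations of the Metropolis-adjusted Langevin algorithm for nearly normal posteriors from a warm start. They use gradients or subgradients, on which the hypothesis above gives no control.

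Our proof draws on several known ideas. The moves on random sections are a many-dimensional form of the elliptical slice sampler of Murray, Adams and MacKay \cite{MAM}, corrected by delayed acceptance \cite{CF}. The use of hypercontractivity to show that a random section sees very small sets comes from Klartag and Regev \cite{KlR}. Turning an approximately linear map into a nearly exact one by random averaging is self-correction in the sense of Blum, Luby and Rubinfeld \cite{BLR}; see \cite{FY} for a Gaussian version. We also use polynomial approximation of matrix functions, as in the Gaussian sampler of \cite{Chewi}, and volume-preserving shears, as in \cite{NICE}. The lower bounds are short arguments of a standard kind: \cite{Chewi} uses rotation invariance, and \cite{ZS} uses hidden caps. The main new result is the additive upper bound.

Section~\ref{sec:setup} formulates the problem. Section~\ref{sec:sampling} states and proves the main result and compares it with the Gaussian walk. Section~\ref{sec:appl} gives consequences for integration and for statistical models. Appendix~\ref{app:proofs} contains the remaining proofs, and Appendix~\ref{app:facts} states the published results that we use.

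\begin{remark}[Notation]
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|x\|_J^2=x^\top Jx$. The standard normal density on $\RR^k$ is $\varphi_k$, and $\osc f=\sup f-\inf f$. We identify a distribution with its density. A distribution $\rho$ is $M$-warm for $\pi$ if $\rho\le M\pi$. A chain is lazy if it first holds with probability $1/2$. The letter $C$ denotes absolute constants and $C_\kappa$ denotes constants that depend only on the number $\kappa$ introduced below. Both may change from line to line.
\end{remark}

\section{The Setup and The Problem}\label{sec:setup}

Fix $\kappa\ge2$, $d\ge2$, $\epsilon_1\ge0$ and $0\le\epsilon_2\le1/2$. An \emph{instance} is a localized likelihood or criterion function $\ell$ and a set $K\subset\RR^d$ that satisfy the following conditions for some $\mu$, $J$ and $c_0$.

\begin{itemize}
\item[\textbf{C.1}] The matrix $J$ is symmetric with eigenvalues in $[1/\kappa,\kappa]$, the smallest being $\lambda_{\min}$. The set $K$ is a closed ball with center $\mu$ and radius $\|K\|$, where
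\[
(1+1/\kappa)\sqrt{d/\lambda_{\min}}\le\|K\|\le\kappa\sqrt d .
\]
\item[\textbf{C.2}] The function $\ell$ is measurable, and on $K$
\[
\ln\ell(x)=c_0-\tfrac12\|x-\mu\|_J^2+m(x),\qquad |m(x)|\le\epsilon_1+\epsilon_2\|x-\mu\|_J^2/2 .
\]
\end{itemize}

These are conditions C.1 and C.2 of \cite{BC} for a fixed data set, with the radius chosen as in Comment~2.1 and in all the applications of that paper. We display the center $\mu$ because the algorithm does not know it. We do not impose condition C.3 of \cite{BC}, which requires $\epsilon_1\to0$ and $\epsilon_2d\to0$. The number $\Gamma$ in \eqref{eq:Gamma} is the ratio of the integrals over $\RR^d$ of the upper and lower envelopes of $\ell$ in C.2. It satisfies
\begin{equation}\label{eq:lnGamma}
2\epsilon_1+\epsilon_2d\le\ln\Gamma\le2\epsilon_1+1.1\,\epsilon_2d .
\end{equation}

\medskip\noindent\textbf{The Problem of the Paper.} As in \cite{BC}, the target is the distribution $Q$ with density proportional to $\ell\,1_K$. An algorithm receives $d,\kappa,\epsilon_1,\epsilon_2$, an accuracy $\varepsilon$, and an arbitrary point $u_0\in K$. An \emph{evaluation} at $x$ returns $\ell(x)1_K(x)$, which is the information used in one step of the walk in \cite{BC}. Let $N^*$ be the least $N$ for which some randomized adaptive algorithm, on every instance and from every $u_0$, makes at most $N$ evaluations and returns a point whose law is within $\varepsilon$ of $Q$ in total variation. The problem is to find $N^*$.

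\begin{remark}[The starting point]\label{com:start}
The chord of $K$ through $u_0$ parallel to the $i$th axis has a midpoint whose $i$th coordinate is $\mu_i$. Bisection therefore locates $\mu$ to within $\eta\in(0,1)$ with $C_\kappa d\ln(d/\eta)$ evaluations. In the main case of our proof, this step serves only to find a point $u$ with $\|u-\mu\|\le\|K\|/2$. If such a point is supplied, that case needs no membership test for $K$, and its guarantee holds whatever values are returned outside $K$.
\end{remark}

\section{The complexity of sampling}\label{sec:sampling}

\subsection{Main Result}

\begin{theorem}[Main Result on Complexity of Sampling]\label{thm:main}
Under Conditions C.1 and C.2, for all $d\ge2$, $\epsilon_1\ge0$, $0\le\epsilon_2\le1/2$ and $0<\varepsilon\le1/4$,
\begin{equation}\label{eq:main}
\frac{\max\{d,\Gamma\}}{36}-1\ \le\ N^*\ \le\ C_\kappa\,(d\ln d+\Gamma)\,\ln^{C}(\Gamma/\varepsilon).
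\end{equation}
\end{theorem}

Fix $\varepsilon$ and let $d\to\infty$. By \eqref{eq:lnGamma}, polynomially many evaluations suffice if and only if $\epsilon_1+\epsilon_2d=O(\ln d)$. More precisely,
\[
2\epsilon_1+\epsilon_2d=(a+o(1))\ln d\quad\text{implies}\quad N^*=d^{\max\{1,a\}+o(1)} .
\]
In this regime the bound \eqref{eq:BC} is at least $d^{2+4a+o(1)}$, and the Gaussian walk can need $d^{1+a+o(1)}$ steps (Theorem~\ref{thm:walk} below). Our algorithm is also efficient in arithmetic: on average it uses at most $C_\kappa d\ln^C(\Gamma/\varepsilon)$ real operations per evaluation.

\subsection{Proof of the Main Result}

Throughout the proof we use the parameters
\[
L=L_0+\ln(\Gamma/\varepsilon),\qquad H=L^{10},\qquad k=\lceil H^{C_1}\rceil,\qquad \tau=k^{-2},\qquad \delta=e^{-k}.
\]
Here $C_1$ is a sufficiently large absolute constant, and $L_0$ is sufficiently large in terms of $\kappa$. In expressions of the form $H^C$ the exponent does not depend on $C_1$. The main case is $d\ge k^5$, and we assume it in Sections~\ref{sec:ref} and~\ref{sec:chain}.

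\subsubsection{Outline of the Proof}

If $\mu$ and $J$ were known, rejection sampling would use about $\Gamma$ normal candidates. Learning $J$ takes order $d^2$ evaluations. One approximately normal candidate can be produced with about $d$ evaluations without learning $J$, but producing $\Gamma$ of them in this way costs $d\,\Gamma$.

We produce only $k$ candidates and place them in the columns of a matrix $X$. If they are exactly centered normal, then $Xa$ has the same law for every unit vector $a\in\RR^k$, and forming it requires no evaluations. The \emph{section} $\{Xa:\|a\|=1\}$ represents the target well, although its dimension is polylogarithmic (Lemma~\ref{lem:section}). On the section, the Gaussian walk mixes in $k^4\Gamma$ steps (Lemma~\ref{lem:inner}). This gives a sum.

The difficulty is that the errors in C.2 prevent exact normal draws. They displace a candidate by a distance of order $\ln\Gamma$, possibly adversarially, and this can change its law almost completely. We therefore do not aim at $N(\mu,J^{-1})$. Self-correction replaces our inexact maps by maps that are nearly linear, with matrices that are unknown and somewhat wrong. From these we build a reference distribution whose density can be computed exactly and which is very close to \emph{some} nondegenerate normal law (Lemma~\ref{lem:ref}). A Metropolis filter removes the remaining error, which makes the dependence on $\varepsilon$ polylogarithmic.

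When $d<k^5$, powers of $d$ are harmless, and a simpler chain gives the right dependence on $\Gamma$ (Lemma~\ref{lem:dil}).

\subsubsection{A Nearly Normal Reference Distribution}\label{sec:ref}

Multiply the variable by $\sqrt{2\kappa}$, so that the eigenvalues of $J$ lie in $[1/(2\kappa^2),1/2]$. Then $\sqrt d\le\|K\|\le C_\kappa\sqrt d$, and
\begin{equation}\label{eq:K}
\{x:\|x-\mu\|_J^2\le d+d^{3/4}\}\subset K,\qquad |m|\le\kappa^3L\ \text{ on }K.
\end{equation}
By Comment~\ref{com:start} we may assume that a point $u$ with $\|u-\mu\|\le\|K\|/2$ is known. Put
\[
A_0=(J^{-1}-I)^{1/2},\qquad B_0=JA_0 .
\]
If $z_1,z_2$ are independent standard normal vectors, a computation of covariances shows that
\begin{equation}\label{eq:ideal}
x=z_2+A_0z_1,\qquad v=z_1-B_0x
\end{equation}
have joint law $\gamma_0=N(0,J^{-1})\otimes N(0,J)$. The density of $v$ is proportional to $\exp\{-(\|v\|^2+\|A_0v\|^2)/2\}$. We use this representation because the map $(z_1,z_2)\mapsto(x,v)$ remains a volume-preserving bijection whatever maps replace $A_0$ and $B_0$.

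\begin{lemma}\label{lem:algebra}
There are a point $\hat\mu$ and measurable maps $T_A,T_B:\RR^d\to\RR^d$ such that $\|\hat\mu-\mu\|\le L^2$ and
\[
\|T_A(y)-A_0y\|\le L^2,\qquad\|T_B(y)-B_0y\|\le L^2\qquad\text{for }\|y\|\le2\sqrt d .
\]
The point $\hat\mu$, and the value of either map at any point, can be computed with at most $Ld\ln d$ evaluations, all inside $K$.
\end{lemma}

Let $U_1,\dots,U_{n_0}$ be independent standard normal vectors in $\RR^d$. For a map $T$ and $t>0$, define
\[
\bar T(y)=\frac1{2tn_0}\sum_{j=1}^{n_0}\big\{T(U_j+ty)-T(U_j-ty)\big\}.
\]

\begin{lemma}[Self-correction]\label{lem:self}
Let $D\ge2$, let $R_0$ be a matrix, and let $T$ be measurable with $\|T(y)-R_0y\|\le D$ for $\|y\|\le2\sqrt d$. Let $y\sim N(0,S)$ be independent of the $U_j$, where $\|S\|\le D^3$, and let $0<t\le D^{-3/2}$. There is a nonrandom matrix $R$ with $\|R-R_0\|_F\le D$ such that, for every $s\ge2$,
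\[
P\Big\{\|\bar T(y)-Ry\|>C\Big(D^4ts+\frac Dt\sqrt{\frac s{n_0}}\Big)\Big\}\le e^{-s}+2n_0e^{-d/8}.
\]
\end{lemma}

The matrix $R$ depends on $S$, and the algorithm never computes it. Take $t=k^{-10}$ and $n_0=k^{40}$, and draw the $U_j$ once and for all. The \emph{reference distribution} $p$ on $\RR^{2d}$ is the law of
\[
x=z_2+\bar T_A(z_1),\qquad v=z_1-\bar T_B(x).
\]
Its density is $p(x,v)=\varphi_d(z_1)\varphi_d(z_2)$, where $z_1=v+\bar T_B(x)$ and $z_2=x-\bar T_A(z_1)$. Let $\xi$ be the $v$-component of one draw from $p$, also fixed once and for all, and put
\[
q(v)=\tfrac12\|v\|^2+\tfrac12\,\bar T_A(v+\xi)^\top\bar T_A(v-\xi),\qquad \ell_0(x)=(\ell\,1_K)(\hat\mu+x).
\]
The simpler expression $\|\bar T_A(v)\|^2$ would not do in $q$, since a small error in $\bar T_A(v)$ may be aligned with a vector of length $\sqrt d$. A draw from $p$, or a value of $p$ or $q$, costs at most $4n_0Ld\ln d$ evaluations. A value of $\ell_0$ costs one.

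Call two normal laws \emph{$H$-close} if their covariance matrices have eigenvalues in $[1/H,H]$ and differ by at most $H$ in Frobenius norm, and their means differ by at most $H$. The next lemma holds for any $H\ge2$ and in any dimension.

\begin{lemma}\label{lem:close}
If $\gamma$ and $\gamma_*$ are $H$-close and $\alpha=1/(4H^2)$, then $\|\gamma_*/\gamma\|_{L^{1+\alpha}(\gamma)}\le e^{H^7}$. Hence $\gamma_*(E)\le e^{H^7}\gamma(E)^{\alpha/2}$ for every measurable set $E$.
\end{lemma}

The following lemma contains all that we need to know about the construction.

\begin{lemma}\label{lem:ref}
With probability at least $1-\delta$ over $(U_j)$ and $\xi$, there are $H$-close normal laws $\gamma,\gamma_*$ on $\RR^{2d}$, with $\gamma$ centered, and functions $\tilde p(x,v)$, $\tilde\ell(x)$, $\tilde q(v)$ with the following properties.
\begin{itemize}
\item[(a)] Everywhere, $|\ln\tilde p-\ln\gamma|\le\tau$ and $|\tilde q-q_*|\le\tau$, where $q_*$ is a quadratic form plus a constant.
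\item[(b)] The distribution $\Pi\propto\tilde\ell(x)e^{-\tilde q(v)}$ satisfies $\osc\ln(\Pi/\gamma_*)\le\ln\Gamma+1$.
\item[(c)] The set $\mathcal N\subset\RR^{2d}$ on which $(\tilde p,\tilde\ell,\tilde q)\ne(p,\ell_0,q)$ has $\gamma(\mathcal N)\le\delta$.
\item[(d)] In total variation, $\bar p=\tilde p/\!\int\tilde p$ is within $\delta$ of $p$, and the law of $\hat\mu+x$ under $\Pi$ is within $\delta$ of $Q$.
\end{itemize}
\end{lemma}

\subsubsection{A Metropolis Chain on Random Sections}\label{sec:chain}

Write $y=(x,v)$, regard $\ell_0$ and $q$ as functions of $y$, and put $h=-q-\ln p$. One transition of the chain from the state $y$ consists of four steps.

\begin{itemize}
\item[\textbf{S.1}] Draw $y_2,\dots,y_k$ independently from $p$, and draw a uniformly distributed orthogonal $k\times k$ matrix $O$ with columns $o_1,\dots,o_k$. Put $X=(y,y_2,\dots,y_k)O^\top$, so that $Xo_1=y$.
\item[\textbf{S.2}] Form $\hat h(a)=\sum_{i,j}\hat h_{ij}a_ia_j$, where $\hat h_{ii}=h(Xe_i)$ and, for $i\ne j$,
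\[
\hat h_{ij}=\tfrac12\big\{h\big(X(e_i+e_j)/\sqrt2\big)-h\big(X(e_i-e_j)/\sqrt2\big)\big\}.
\]
For unit vectors $a$, put $W_X(a)=\ell_0(Xa)e^{\hat h(a)}$.
\item[\textbf{S.3}] Let $b_0$ be $o_1$ multiplied by an independent $\chi_k$ variable. From $b_0$, run $N=\lceil k^4\Gamma\rceil$ steps of the lazy Metropolis walk on $\RR^k$ with increments $N(0,k^{-2}I)$ and target
\[
\varpi_X(b)\propto\varphi_k(b)\,W_X(b/\|b\|).
\]
\item[\textbf{S.4}] Draw $O'$ uniformly among orthogonal matrices with first column $b_N/\|b_N\|$. Move to $Xo_1'$ with probability $\min\{1,r_X(O')/r_X(O)\}$, and otherwise stay at $y$, where
\[
r_X(O)=e^{h(Xo_1)-\hat h(o_1)}\prod_{j=1}^kp(Xo_j).
\]
\end{itemize}

A proposal with an undefined Metropolis ratio is rejected. The algorithm starts from a draw from $p$, makes $j_0=\lceil\log_2(10/\varepsilon)\rceil$ transitions, and returns $\hat\mu+x$. A transition uses $O(k^2)$ draws or values of $p$ and $q$, and at most $N+1$ values of $\ell_0$. The total number of evaluations is therefore at most $L^C(d\ln d+\Gamma)$.

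We analyze the \emph{regularized chain}, which uses $\tilde p,\tilde\ell,\tilde q$ in place of $p,\ell_0,q$ and draws from $\bar p$ in S.1. The transition commutes with linear changes of coordinates in $\RR^{2d}$, so in the analysis we take $\gamma=\varphi_{2d}$. Let $\PP$ be the law of a $2d\times k$ matrix with independent standard normal entries, and let $da$ be the uniform probability on the unit sphere of $\RR^k$. Put $w=\Pi/\gamma$ and $\alpha=1/(4H^2)$. Lemmas~\ref{lem:close} and~\ref{lem:ref}(b) give
\begin{equation}\label{eq:w}
\|w\|_{L^{1+\alpha}(\gamma)}\le e\Gamma e^{H^7}\le e^{H^8}.
\end{equation}
For a function $g$ on $\RR^{2d}$, let $Z_g(X)=\int g(Xa)\,da$.

\begin{lemma}[Random Sections]\label{lem:section}
If $g\ge0$, $\int g\,d\gamma=1$ and $\|g\|_{L^{1+\alpha}(\gamma)}\le e^{H^{12}}$, then $E_\PP|Z_g-1|\le10^{-3}$.
\end{lemma}

\begin{lemma}[Mixing on a Section]\label{lem:inner}
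There is a set $\mathcal X$ with $\PP(\mathcal X)\ge0.97$ such that the following holds for $X\in\mathcal X$. Let $\varpi$ be a probability density on $\RR^k$ with
\[
\osc\ln\frac{\varpi(b)}{\varphi_k(b)\,w(Xb/\|b\|)}\le1 .
\]
Then the walk in S.3 with target $\varpi$, started from any $\exp(k^{1/20})$-warm distribution, is within $0.01$ of $\varpi$ in total variation after $N$ steps.
\end{lemma}

These two lemmas show that a single transition brings every sufficiently warm distribution close to equilibrium.

\begin{lemma}\label{lem:step}
The kernel $P$ of the regularized chain preserves $\Pi$. If $\rho$ is $e^{H^{11}}$-warm for $\Pi$, then $\|\rho P-\Pi\|_{TV}\le1/4$.
\end{lemma}

\begin{proof}
If $y\sim\Pi$, then after S.1 the pair $(X,O)$ has density
\begin{equation}\label{eq:joint}
\Pi(Xo_1)\prod_{j\ge2}\bar p(Xo_j)\ \propto\ W_X(o_1)\,r_X(O)
\end{equation}
with respect to Lebesgue measure times Haar measure $dO$. Given $X$, the proposal $O\mapsto O'$ is reversible for $W_X(o_1)\,dO$. Indeed, under this law $b_0\sim\varpi_X$, the pair $(b_0,b_N)$ is exchangeable, and $O$ and $O'$ are uniform completions of the two directions. Step S.4 is thus a Metropolis filter for \eqref{eq:joint}, and $\Pi P=\Pi$.

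By Lemma~\ref{lem:ref}(a), $h$ is within $2\tau$ of $h_*=-q_*-\ln\gamma$, a quadratic form plus a constant. On the unit sphere $h_*(Xa)$ is a quadratic form in $a$, and S.2 recovers each entry of its matrix to within $2\tau$. Hence $|\hat h(a)-h(Xa)|\le2k\tau+2\tau\le4/k$. Also $\prod_j\gamma(Xo_j)$ does not depend on $O$. For every $X$ we therefore have
\begin{equation}\label{eq:osc}
\osc\ln r_X\le10/k,\qquad \osc\ln\{W_X(a)/w(Xa)\}\le10/k .
\end{equation}

Now let $y\sim\rho$ and put $g=\rho/\gamma\le e^{H^{11}}w$. By \eqref{eq:w}, Lemma~\ref{lem:section} applies to both $g$ and $w$. At a cost of $C/k$ in total variation, we may draw $y_2,\dots,y_k$ from $\gamma$ and always accept in S.4. Then $X$ has density $Z_g$ with respect to $\PP$, and given $X$ the vector $o_1$ has density $g(Xa)/Z_g(X)$. With probability at least $0.96$ we have $X\in\mathcal X$, $Z_g(X)\ge1/2$ and $Z_w(X)\le2$. For such $X$, the law of $b_0$ is $8e^{H^{11}}$-warm for $\varpi_X$. By Lemma~\ref{lem:inner} and \eqref{eq:osc}, the conditional law of $o_1'$ is then within $0.01+C/k$ of $w(Xa)\,da/Z_w(X)$.

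Finally, $Z_g\PP$ and $Z_w\PP$ are within $10^{-3}$ of each other. The law of $(X,o_1')$ is thus within $0.06+C/k\le1/4$ of $w(Xa)\,\PP(dX)\,da$. Under this last law, $Xa$ has distribution $\Pi$.
\end{proof}

\subsubsection{A Walk with Dilations}

For $d<k^5$ we add to the Gaussian walk a move that rescales the state. The rescaling carries the upper envelope in C.2 to the lower one. The next lemma holds for all values of the parameters.

\begin{lemma}\label{lem:dil}
Under C.1 and C.2, $N^*\le C_\kappa\,d^2\,\Gamma\,\{d+\ln(\Gamma/\varepsilon)\}$.
\end{lemma}

\subsubsection{Proof of Theorem \ref{thm:main}}

If $d<k^5$, Lemma~\ref{lem:dil} gives $N^*\le L^C\Gamma$. If $d\ge k^5$, we use the algorithm of Section~\ref{sec:chain}, whose cost was bounded there. Since $L\le C_\kappa\ln(\Gamma/\varepsilon)$, the upper bound follows once we check the accuracy of that algorithm. We work on the event of Lemma~\ref{lem:ref}.

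\medskip\emph{Step 1. Convergence of the regularized chain.} By Lemma~\ref{lem:close}, with the two laws exchanged, and Markov's inequality,
\[
\gamma\{\gamma/\gamma_*>e^{H^{10}}\}\le e^{2H^7-\alpha H^{10}}\le\varepsilon/20 .
\]
Let $\rho_0$ be $\bar p$ conditioned on the complement of this set. Since $\bar p\le2\gamma$ and $\gamma_*\le e\Gamma\,\Pi$, the law $\rho_0$ is within $\varepsilon/10$ of $\bar p$ and is $M$-warm for $\Pi$, with $M=e^{2H^{10}}$. Every $\rho_j=\rho_0P^j$ is then $M$-warm, and $\Delta_j=\|\rho_j-\Pi\|_{TV}$ is nonincreasing. If $\Delta_j\ge\varepsilon/10$, the probability measures $(\rho_j-\Pi)^\pm/\Delta_j$ are $(10M/\varepsilon)$-warm, and $10M/\varepsilon\le e^{H^{11}}$. Lemma~\ref{lem:step}, applied to both, gives $\Delta_{j+1}\le\Delta_j/2$. Hence $\Delta_{j_0}\le\varepsilon/10$.

\medskip\emph{Step 2. The regularized chain avoids $\mathcal N$.} A transition uses the values of $\tilde p,\tilde\ell,\tilde q$ at no more than $2N$ points. Suppose first that it starts from $\Pi$. By \eqref{eq:joint}, $(X,O)$ has density at most $2w(Xo_1)$ with respect to $\PP\otimes dO$. By \eqref{eq:osc} and the invariance of $\varpi_X$, each $(X,b_i)$ then has density at most $8w(Xb_i/\|b_i\|)$ with respect to $\PP\otimes\varphi_k$.

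Each of the points has the form $Xa$, where the unit vector $a$ is a function of fresh randomness and either $O$ or a single $b_i$. Under the corresponding product measure, $a$ is independent of $X$, so $Xa\sim\gamma$. H\"older's inequality, \eqref{eq:w} and Lemma~\ref{lem:ref}(c) show that the point lies in $\mathcal N$ with probability at most $8e^{H^8}\delta^{\alpha/2}$. For the chain started from $\rho_0$, the probability that some point in the $j_0$ transitions lies in $\mathcal N$ is therefore at most
\[
16\,j_0MN\exp\{H^8-k/(8H^2)\}\le\varepsilon/10 .
\]

\medskip\emph{Step 3. Coupling.} Run the algorithm and the regularized chain with common randomness, coupling the initial states and the draws in S.1 optimally. By Lemma~\ref{lem:ref}(d), these couplings fail with probability at most $\varepsilon/10+j_0k\delta$. Otherwise the two runs coincide unless a point of $\mathcal N$ is met. Adding the errors from Steps 1 and 2, the failure probability in Lemma~\ref{lem:ref}, and the last error in Lemma~\ref{lem:ref}(d), we find that the output is within $3\varepsilon/10+(j_0k+2)\delta\le\varepsilon$ of $Q$. This proves the upper bound.

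\medskip\emph{Step 4. The lower bound $d/36$.} In the last two steps, $J=I$, $\|K\|=2\sqrt d$ and $u_0=0$. We consider an algorithm with accuracy $1/4$ that makes $N$ evaluations.

Let $\ell(x)=e^{-\|x-\mu\|^2/2}$, with $\mu$ uniform on the sphere of radius $\sqrt d$. An evaluation at $x$ is determined by $x$ and $x^\top\mu$. We may assume that $N<d$. Fix the random seed, and orthonormalize the evaluation points and then the output $Y$, inserting an arbitrary new direction whenever a point depends linearly on the previous ones. This gives orthonormal vectors $f_1,\dots,f_{N+1}$, each determined by the inner products of $\mu$ with the earlier ones. Given those inner products, the remaining component of $\mu$ is uniform on a sphere. By induction, $(f_i^\top\mu)_{i\le N+1}$ has the law of the first $N+1$ coordinates of $\mu$. Hence $V=(Y^\top\mu)^2/\|Y\|^2$, taken to be $0$ if $Y=0$, has $EV\le N+1$.

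A draw $Y$ from $Q$ has $\|Y\|\le3\sqrt d$, and $Y^\top\mu\ge d$ with probability $1/2$. So the output satisfies $V\ge d/9$ with probability at least $1/4$, and $N+1\ge d/36$.

\medskip\emph{Step 5. The lower bound $\Gamma/36$.} We may assume that $\Gamma>36$. Take $\mu=0$ and
\begin{equation}\label{eq:env}
\ell_\pm(x)=\exp\{\pm\epsilon_1-(1\mp\epsilon_2)\|x\|^2/2\}.
\end{equation}
By Markov's inequality, $K$ carries at least half of the integral of $\ell_+$, so $\int_K\ell_+\ge(\Gamma/2)\int_K\ell_-$. Let $\ell=\ell_+$ on a uniformly rotated open cone that covers a fraction $18/\Gamma$ of the unit sphere, and let $\ell=\ell_-$ elsewhere. The cone has $Q$-probability at least $0.9$, so the output lies in it with probability at least $0.65$.

Fix the seed and run the algorithm on $\ell_-$. This produces $N$ evaluation points and an output. With probability at least $1-18(N+1)/\Gamma$, the cone contains none of them. In that case the run on $\ell$ is identical and its output misses the cone. Hence $18(N+1)/\Gamma\ge0.65$, and $N+1\ge\Gamma/36$. \qed

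\subsection{The case of the Gaussian random walk}

A better analysis or a better step size for the canonical walk cannot give Theorem~\ref{thm:main}.

\begin{theorem}[Lower Bound for Random Walks]\label{thm:walk}
Let $d\ge C$ and $\ln\Gamma\le\sqrt d/10$. There is an instance on which every Metropolis random walk with spherically symmetric increments has spectral gap at most $C/(d\,\Gamma)$. From some $2$-warm start, every such walk needs at least $d\,\Gamma/C$ steps to come within $1/4$ of $Q$.
\end{theorem}

The instance has a slab of low density through its center. A walk must cross the slab with small steps in $d$ dimensions. The chain of Section~\ref{sec:chain} crosses it in $k$ dimensions.

\section{Monte Carlo integration and applications}\label{sec:appl}

Independent runs of the sampler give a bound for integration.

\begin{corollary}\label{cor:int}
Assume C.1 and C.2, and let $|g|\le1$ and $0<\varepsilon\le1/4$. Then $\int g\,dQ$ can be estimated with mean square error at most $\varepsilon$ from $C_\kappa\varepsilon^{-1}(d\ln d+\Gamma)\ln^C(\Gamma/\varepsilon)$ evaluations.
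\end{corollary}

\begin{proof}
Average $g$ over $\lceil2/\varepsilon\rceil$ independent runs of accuracy $\sqrt\varepsilon/4$. The variance is at most $\varepsilon/2$ and the squared bias is at most $\varepsilon/4$.
\end{proof}

Theorems 4--6 of \cite{BC} give primitive conditions for exponential families, curved exponential families and Z-estimation under which C.1 and C.2 hold with $\epsilon_1=o_p(1)$ and $\epsilon_2d=o_p(1)$. In these models we may run the algorithm with $\epsilon_1=1$ and $\epsilon_2=1/d$. With probability tending to one over the data, a draw of fixed accuracy then costs $O(d\ln d)$ evaluations in total, against $O_p(d^3\ln d)$ in \cite{BC}. For bounded $\Gamma$, nearly linear cost is also what \cite{ALPW,MP} lead one to expect of a well-tuned Gaussian walk. The gain over that walk appears when $\Gamma$ grows: the cost stays $d^{1+o(1)}$ up to $2\epsilon_1+\epsilon_2d=(1+o(1))\ln d$, and no algorithm extends this range.

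\section{Conclusion}

With bounded conditioning, sampling from an approximately normal posterior costs $d+\Gamma$ evaluations up to logarithmic factors, for every size of the additive error and every relative error up to $1/2$. The proof uses normality in an essential way, since linear combinations of a few normal vectors supply all the other candidates.

We have not determined the logarithmic factors in \eqref{eq:main} or the dependence on $\kappa$. The exponent $C$ that the proof yields is very large, so the algorithm as specified is not a practical one. In particular, we do not know whether $\Gamma$ can appear without a logarithmic factor at fixed accuracy.

\appendix

\section{Proofs of Other Results}\label{app:proofs}

The facts F.1--F.6 are stated in Appendix~\ref{app:facts}.

\begin{proof}[Proof of Lemma \ref{lem:algebra}]
Let $F=-\ln\ell$ and $r=\sqrt d/4$. The ball of radius $2r$ about $u$ lies in $K$. Put $\hat J(0)=0$. For $y\ne0$, put $\bar y=ry/\|y\|$ and
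\[
\hat J(y)_i=\frac{\|y\|}{r^2}\big\{F(u+\bar y+re_i)-F(u+\bar y)-F(u+re_i)+F(u)\big\}.
\]
The quadratic part of $F$ contributes exactly $(Jy)_i$. By \eqref{eq:K}, $\|\hat J(y)-Jy\|\le\eta\|y\|$ with $\eta=64\kappa^3L/\sqrt d$.

Let $y_0=y$ and $y_{j+1}=y_j-2\hat J(y_j)$. We have $\|I-2J\|\le1-\kappa^{-2}$, and $2\eta\le\kappa^{-2}/2$ because $d\ge k^5$. Induction gives
\[
\|y_j-(I-2J)^jy\|\le2\eta j(1-\kappa^{-2}/2)^{j-1}\|y\| .
\]
The matrices $A_0$, $B_0$ and $J^{-1}$ are the functions $\{(1+s)/(1-s)\}^{1/2}$, $(1-s^2)^{1/2}/2$ and $2/(1-s)$ of $s=I-2J$. Each has a power series $\sum_jc_js^j$ with $|c_j|\le2$. Hence $\sum_{j\le C_\kappa\ln d}c_jy_j$ approximates the product of the matrix with $y$ to within $C_\kappa L\|y\|/\sqrt d$, and it takes $C_\kappa d\ln d$ evaluations. This defines $T_A$, $T_B$, and a map $T_{\rm inv}$ for $J^{-1}$.

The vector $g$ with $g_i=\{F(u+re_i)-F(u-re_i)\}/(2r)$ satisfies $\|g-J(u-\mu)\|\le C_\kappa L$, and so $\|g\|\le C_\kappa\sqrt d$. Then $\hat\mu=u-T_{\rm inv}(g)$ is within $C_\kappa L$ of $\mu$. Taking $L_0\ge C_\kappa$ finishes the proof.
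\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:self}]
Let $f(y)=(T(y)-R_0y)1\{\|y\|\le2\sqrt d\}$, so that $\|f\|\le D$ everywhere. Each $U_j\pm ty$ is centered normal with covariance at most $2I$. Outside an event of probability $2n_0e^{-d/8}$, all these vectors have norm at most $2\sqrt d$, and then
\[
\bar T(y)=R_0y+\frac1{n_0}\sum_jV_j,\qquad V_j=\frac{f(U_j+ty)-f(U_j-ty)}{2t}.
\]
Given $y$, the $V_j$ are independent and bounded by $D/t$. Their common mean is $V(y)=\{\bar f(ty)-\bar f(-ty)\}/(2t)$, where $\bar f=f*\varphi_d$. By symmetrization and the Khintchine--Kahane inequality, their average is within $C(D/t)\sqrt{s/n_0}$ of $V(y)$ in $L^s$.

With $U$ standard normal, $\partial_a\bar f(z)=E[f(z+U)U_a]$ and $\partial_a\partial_b\bar f(z)=E[f(z+U)(U_aU_b-1\{a=b\})]$, where $U_a$ now denotes a coordinate. Bessel's inequality, applied to each component of $f$, gives
\[
\|\nabla\bar f(z)\|_F\le D,\qquad\|\nabla^2\bar f(z)\|_F\le\sqrt2\,D\qquad\text{for all }z .
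\]
Put $R=R_0+E[(\nabla\bar f)(ty)]$, so that $\|R-R_0\|_F\le D$, and put $r(y)=V(y)-(R-R_0)y$. The function $r$ is odd, so $Er(y)=0$. Also $E\nabla r(y)=0$ by the choice of $R$, and $\|\nabla^2r\|_F\le\sqrt2Dt$. Applying F.5 to $r$ and then to $\nabla r$ gives $\|r\|_{L^s}\le Cs\|S\|Dt\le CD^4ts$. Markov's inequality for the $s$th moment completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:close}]
Choose affine coordinates in which $\gamma$ is standard and $\gamma_*=\bigotimes_iN(\nu_i,s_i)$. Then
\begin{equation}\label{eq:white}
H^{-2}\le s_i\le H^2,\qquad\sum_i(s_i-1)^2\le H^4,\qquad\sum_i\nu_i^2\le H^3 .
\end{equation}
Since $1+\alpha(1-s_i)\ge3/4$, a Gaussian integral gives
\[
\ln\int\Big(\frac{\gamma_*}\gamma\Big)^{1+\alpha}d\gamma=\sum_i\Big\{\psi(s_i)+\frac{\alpha(1+\alpha)\nu_i^2}{2(1+\alpha(1-s_i))}\Big\},
\]
where $\psi(s)=-\frac\alpha2\ln s-\frac12\ln(1+\alpha(1-s))$. We have $\psi(1)=\psi'(1)=0$ and $\psi''\le H^2$ on $[H^{-2},H^2]$. The sum is therefore at most $H^6/2+H^3\le H^7$. The second claim follows from H\"older's inequality.
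\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ref}]
Put $\delta_1=e^{-k^2}$.

\emph{Step 1. The normal laws.} Apply Lemma~\ref{lem:self} three times, with $D=L^2$ and $s=2k^2$:
\begin{itemize}
\item to $T_A$ with $S=I$, giving a matrix $A_1$;
\item to $T_A$ with $S=2J$, giving a matrix $A_2$;
\item to $T_B$ with $S=I+A_1A_1^\top$, giving a matrix $B_1$.
\end{itemize}
The three matrices have operator norm at most $2L^2$, so the third $S$ is admissible. In each case the error exceeds $k^{-6}$ with probability at most $2\delta_1^2$. By Markov's inequality, with probability at least $1-6\delta_1$ over $(U_j)$, each of the three errors is at most $k^{-6}$ outside a set of $N(0,S)$-measure $\delta_1$. Fix such $(U_j)$.

Let $\gamma$ be the law of \eqref{eq:ideal} with $A_1,B_1$ in place of $A_0,B_0$, and let
\[
\gamma_*=N(\mu-\hat\mu,J^{-1})\otimes N\big(0,(I+A_2^\top A_2)^{-1}\big).
\]
The linear maps that define $\gamma$ and $\gamma_0$ are products of two shears. They and their inverses have norm at most $CL^4$, and the two maps differ by at most $CL^4$ in Frobenius norm. Also $J=(I+A_0^2)^{-1}$, so $\|(I+A_2^\top A_2)^{-1}-J\|_F\le\|A_2^\top A_2-A_0^2\|_F\le CL^4$. Hence $\gamma_0$, $\gamma$ and $\gamma_*$ are pairwise $H$-close. By Lemma~\ref{lem:close},
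\begin{equation}\label{eq:transfer}
\gamma(E)\le\delta^2\quad\text{whenever}\quad\min\{\gamma_0(E),\gamma_*(E)\}\le2\sqrt{\delta_1}.
\end{equation}

\emph{Step 2. The function $p$.} Suppose that two normal laws have the same covariance and that their means are at Mahalanobis distance $\eta\le k^{-5}$. Under either law, the logarithm of their ratio is $N(\pm\eta^2/2,\eta^2)$, so it exceeds $\tau/2$ in absolute value with probability at most $\delta_1$.

Let $p_1$ be the law of $x=z_2+A_1z_1$, $v=z_1-\bar T_B(x)$. In the coordinates $(z_1,x)$, the laws $p$ and $p_1$ have the same $z_1$-marginal, and the conditional laws of $x$ are $N(\bar T_A(z_1),I)$ and $N(A_1z_1,I)$. So $E_1=\{|\ln(p/p_1)|>\tau/2\}$ has measure at most $2\delta_1$ under both.

The laws $p_1$ and $\gamma$ have the same $x$-marginal, $N(0,I+A_1A_1^\top)$. Their conditional laws of $v$ are normal with covariance $(I+A_1^\top A_1)^{-1}$, and the means differ by $\bar T_B(x)-B_1x$. So $E_2=\{|\ln(p_1/\gamma)|>\tau/2\}$ has measure at most $2\delta_1$ under both.

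We have $p\le2p_1$ off $E_1$ and $\gamma\le2p_1$ off $E_2$. Thus $E_1\cup E_2$ has measure at most $6\delta_1$ under $p$ and under $\gamma$. Let $\tilde p=\gamma$ on $E_1\cup E_2$ and $\tilde p=p$ elsewhere. Then $|\ln\tilde p-\ln\gamma|\le\tau$ and $\int|\tilde p-p|\le12\delta_1$.

\emph{Step 3. The function $q$.} Let $q_*(v)=(\|v\|^2+\|A_2v\|^2-\|A_2\xi\|^2)/2$. With $y_\pm=v\pm\xi$ and $r(y)=\bar T_A(y)-A_2y$,
\[
2\{q(v)-q_*(v)\}=r(y_-)^\top A_2y_++r(y_+)^\top A_2y_-+r(y_+)^\top r(y_-).
\]
Suppose for the moment that $v$ and $\xi$ are independent $N(0,J)$ vectors. Then $y_+$ and $y_-$ are independent $N(0,2J)$ vectors. Given $y_-$ with $\|r(y_-)\|\le k^{-6}$, the first term is centered normal with standard deviation at most $k^{-5}$. The second term is treated in the same way. So $|q(v)-q_*(v)|>\tau$ with probability at most $4\delta_1$.

Consequently, for $\xi$ outside a set of $N(0,J)$-measure $2\sqrt{\delta_1}$, the set $E_3=\{v:|q(v)-q_*(v)|>\tau\}$ has $N(0,J)$-measure at most $2\sqrt{\delta_1}$. Recall that $N(0,J)$ is the $v$-marginal of $\gamma_0$. By \eqref{eq:transfer} and Step 2, the actual $\xi$ falls in the exceptional set with probability at most $2\delta^2+6\delta_1$. Otherwise $\gamma(\RR^d\times E_3)\le\delta^2$. Let $\tilde q=q_*$ on $E_3$ and $\tilde q=q$ elsewhere.

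\emph{Step 4. The function $\ell_0$.} Let $E_4=\{x:\|\hat\mu+x-\mu\|_J^2>d+d^{3/4}\}$. Since $d\ge k^5$, we have $\gamma_*(E_4\times\RR^d)\le e^{-\sqrt d/8}\le\delta_1$, and so $\gamma(E_4\times\RR^d)\le\delta^2$. Let $\tilde\ell(x)=\exp\{c_0-\|\hat\mu+x-\mu\|_J^2/2\}$ on $E_4$ and $\tilde\ell=\ell_0$ elsewhere. By C.2, \eqref{eq:lnGamma} and \eqref{eq:K},
\[
\osc\ln(\Pi/\gamma_*)\le2\epsilon_1+\epsilon_2(d+d^{3/4})+2\tau\le\ln\Gamma+1 .
\]
By \eqref{eq:K}, each of $\ell_0$ and $\tilde\ell$ puts at most a fraction $2e^{2\kappa^3L}\delta_1\le\delta/2$ of its mass on $E_4$. They agree elsewhere, so their normalizations are within $\delta$ of each other.

This proves (a)--(d). The total failure probability is at most $12\delta_1+2\delta^2\le\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:section}]
Let $T=e^{H^{15}}$ and $g_1=g1\{g\le T\}$. Then $\int(g-g_1)\,d\gamma\le T^{-\alpha}e^{2H^{12}}\le10^{-8}$. For unit vectors $a,a'$, the vectors $Xa$ and $Xa'$ are standard normal with correlation $\varrho=a^\top a'$. By F.4,
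\[
E_\PP[g_1(Xa)g_1(Xa')]\le\|g_1\|_{L^{1+|\varrho|}(\gamma)}^2\le T^{2|\varrho|}.
\]
For independent uniform $a,a'$ we have $P\{|\varrho|>s\}\le2e^{-ks^2/2}$. Hence $E_\PP Z_{g_1}^2\le1+CH^{15}/\sqrt k$. As $E_\PP Z_{g_1}\ge1-10^{-8}$, the variance of $Z_{g_1}$ is at most $10^{-7}$. Therefore $E_\PP|Z_g-1|\le2\cdot10^{-8}+10^{-7/2}\le10^{-3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inner}]
By Lemma~\ref{lem:ref}(b) and \eqref{eq:white},
\[
\ln w(y)=\zeta^\top y+\tfrac12y^\top\Delta y+m_1(y),
\]
where $\osc m_1\le\ln\Gamma+1$, $\|\zeta\|\le H^4$, $\|\Delta\|_F\le H^4$ and $\Delta\preceq(1-H^{-2})I$. Put
\[
\zeta_X=X^\top\zeta/\sqrt k,\qquad G=\{X^\top\Delta X-(\tr\Delta)I\}/k .
\]
With $s=\sqrt k/\|b\|$ we have
\begin{equation}\label{eq:slice}
\ln w(Xb/\|b\|)=\tfrac12\tr\Delta+s\,\zeta_X^\top b+\tfrac12s^2\,b^\top Gb+m_1(Xb/\|b\|).
\end{equation}

\emph{Step 1. The set $\mathcal X$.} Let $\mathcal X$ be the set on which
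\begin{itemize}
\item[(i)] $\|\zeta_X\|$, $\|G\|_F$ and $|\tr G|$ are at most $30H^4$;
\item[(ii)] $Z_w(X)\ge1/2$ and $\|w(X\,\cdot)\|_{L^{1+\alpha}(da)}\le100e^{H^8}$;
\item[(iii)] $G\preceq(1-H^{-2}/2)I$.
\end{itemize}
The three quantities in (i) have second moments $\|\zeta\|^2$, $(1+1/k)\|\Delta\|_F^2$ and $2\|\Delta\|_F^2/k$. So (i) fails with probability at most $0.006$. By Lemma~\ref{lem:section}, \eqref{eq:w} and Markov's inequality, (ii) fails with probability at most $0.012$.

For (iii), write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ keeps the eigenvalues of modulus greater than $H^{-3}$, and split $G=G_1+G_2$ accordingly. The rank of $\Delta_1$ is at most $H^{14}$, and $|\tr\Delta_1|\le H^{11}$. By F.6, with probability at least $1-e^{-50}$ the projection of $X$ on the range of $\Delta_1$ has norm at most $\sqrt k+H^7+10$. In that case
\[
G_1\preceq\big\{(1-H^{-2})\big(1+(H^7+10)/\sqrt k\big)^2+H^{11}/k\big\}I .
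\]
For a fixed unit vector $a$, F.6 gives $|a^\top G_2a|\le C(H^4/\sqrt k+H^{-3})$ with probability at least $1-2e^{-3k}$. A union bound over a $1/4$-net of at most $9^k$ points gives twice this bound for $\|G_2\|$, except with probability $2e^{-k/2}$. As $H$ and $C_1$ are large, the two estimates imply (iii). Thus $\PP(\mathcal X)\ge0.97$.

\emph{Step 2. Comparison with a normal law.} Fix $X\in\mathcal X$ and let $\gamma_X(b)\propto\varphi_k(b)\exp(\zeta_X^\top b+b^\top Gb/2)$. Its precision matrix $I-G$ has eigenvalues in $[H^{-2}/2,31H^4]$, and $\gamma_X$ is $H^7$-close to $\varphi_k$. Let
\[
\mathcal B=\big\{b:\ \big|\|b\|^2-k\big|\le k^{3/4},\ \ |\zeta_X^\top b|+|b^\top Gb|\le k^{1/8}\big\}.
\]
By (i) and F.6, $\mathcal B^c$ has probability at most $\exp(-k^{1/10})$ under both $N(0,I)$ and $N(0,(1+k^{-2})I)$. By (ii), $\|\varpi/\varphi_k\|_{L^{1+\alpha}(\varphi_k)}\le e^{H^9}$. Lemma~\ref{lem:close} and H\"older's inequality now bound each of three quantities by
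\begin{equation}\label{eq:bad}
\exp(H^C-k^{1/10}/H^C)\le\exp(-k^{1/12}).
\end{equation}
These are $\gamma_X(\mathcal B^c)$, $\varpi(\mathcal B^c)$, and the probability that a proposal made from a draw of $\varpi$ falls in $\mathcal B^c$.

On $\mathcal B$, both $|s-1|$ and $|s^2-1|$ are at most $2k^{-1/4}$. By \eqref{eq:slice}, the oscillation of $\ln(\varpi/\gamma_X)$ over $\mathcal B$ is at most $\ln\Gamma+3$. Let $\varpi_1$ be the normalization of the function that equals $\varpi$ on $\mathcal B$ and $\gamma_X\inf_{\mathcal B}(\varpi/\gamma_X)$ elsewhere. Then $\osc\ln(\varpi_1/\gamma_X)\le\ln\Gamma+3$ on all of $\RR^k$. By \eqref{eq:bad}, $\varpi\le2\varpi_1$ on $\mathcal B$ and $\|\varpi-\varpi_1\|_{TV}\le C\exp(-k^{1/12})$.

\emph{Step 3. Mixing.} By F.2, the walk with increments $N(0,k^{-2}I)$ and target $\gamma_X$ has spectral gap at least $k^{-3}$. By F.1, the lazy walk for $\varpi_1$ has gap at least $1/(2e^3k^3\Gamma)$. The starting distribution, conditioned on $\mathcal B$, is $4\exp(k^{1/20})$-warm for $\varpi_1$. From this start, the walk for $\varpi_1$ is within $2\exp\{k^{1/20}-k/(2e^3)\}$ of $\varpi_1$ after $N$ steps.

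The walks for $\varpi$ and $\varpi_1$ can be coupled to agree unless the former starts outside $\mathcal B$ or proposes a point outside $\mathcal B$. By warmness and \eqref{eq:bad}, this has probability at most $(N+1)\exp(k^{1/20}-k^{1/12})$. Since $N\le2k^4e^L$, the errors sum to less than $0.01$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dil}]
By Comment~\ref{com:start}, after $C_\kappa d\ln d$ evaluations and a translation we may assume that $\|\mu\|\le1/(3\kappa^2\sqrt d)$. Then $0\in K$, and $\big|\|x\|_J^2-\|x-\mu\|_J^2\big|\le1$ on $K$. Put
\[
\vartheta=\Big(\frac{1-\epsilon_2}{1+\epsilon_2}\Big)^{1/2},\qquad\underline\ell(x)=\exp\{c_0-\epsilon_1-1-(1+\epsilon_2)\|x\|_J^2/2\}.
\]
Then $\vartheta K\subset K$ and $\Gamma=e^{2\epsilon_1}\vartheta^{-d}$. Condition C.2 gives
\begin{equation}\label{eq:sandwich}
\underline\ell(x)\le\ell(x)\le e^2\Gamma\,\vartheta^d\,\underline\ell(\vartheta x),\qquad x\in K .
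\end{equation}

Consider the following chain. It holds with probability $1/2$. With probability $1/4$ it makes a step of the Gaussian walk in F.3, with target $Q$. With probability $1/8$ each, it proposes $x'=\vartheta^{\pm1}x$ and accepts with probability $\min\{1,\vartheta^{\pm d}(\ell1_K)(x')/\ell(x)\}$. The chain is reversible for $Q$. Let $\mathcal E$ be its Dirichlet form and $Z=\int_K\ell$. Then $Z\mathcal E(f)=I_1/8+I_2/4$, where
\begin{align*}
I_1&=\int_K\min\{\ell(x),\vartheta^d\ell(\vartheta x)\}\{f(x)-f(\vartheta x)\}^2dx,\\
I_2&=\frac12\int_K\int_K\min\{\ell(x),\ell(x')\}\,\omega(x'-x)\{f(x)-f(x')\}^2dx\,dx',
\end{align*}
and $\omega$ is the density of the increments.

Let $c$ be the mean of $f$ under the law proportional to $\underline\ell\,1_K$. On $K$, $\underline\ell$ is within a constant factor of a multiple of the $N(\mu,J^{-1}/(1+\epsilon_2))$ density. So F.1, F.3 and $\underline\ell\le\ell$ give $\int_K\underline\ell\,(f-c)^2\le C_\kappa d^2I_2$. Using \eqref{eq:sandwich} in both terms below, and substituting for $\vartheta x$ in the second, we obtain
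\begin{align*}
Z\operatorname{Var}_Q(f)&\le2\int_K\ell(x)\{f(x)-f(\vartheta x)\}^2dx+2\int_K\ell(x)\{f(\vartheta x)-c\}^2dx\\
&\le2e^2\Gamma\Big\{I_1+\int_K\underline\ell\,(f-c)^2\Big\}\le C_\kappa d^2\,\Gamma\,Z\mathcal E(f).
\end{align*}
The spectral gap is thus at least $1/(C_\kappa d^2\Gamma)$. The uniform distribution on the ball of radius $\sqrt{d/\kappa}/2$ about the origin is $\exp(C_\kappa d+2\epsilon_1)$-warm for $Q$. The lemma follows from F.1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walk}]
Take $J=I$, $\mu=0$ and $\|K\|=2\sqrt d$. With $\ell_\pm$ as in \eqref{eq:env}, let $\ell=\ell_-$ on the slab $\{|x_1|\le1\}$ and $\ell=\ell_+$ elsewhere. Let $\gamma_\pm$ be the normal densities proportional to $\ell_\pm$. For large $d$ we have $\int_K\ell\ge\frac14\int_{\RR^d}\ell_+$. Hence $Q\le4\gamma_+$ everywhere, and $Q\le4\gamma_-/\Gamma$ on the slab.

Let $g(x)=\max\{-1,\min\{1,2x_1\}\}$. Then $\int g\,dQ=0$. Since $\epsilon_2\le1/(10\sqrt d)$ and $P\{|N(0,1)|>1/2\}>0.61$, we also have $\int g^2dQ\ge Q\{|x_1|>1/2\}\ge0.6$ for large $d$.

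Let $\zeta$ be the increment of the walk. For each value of $\zeta$,
\[
\int\min\{\gamma_\pm(x),\gamma_\pm(x+\zeta)\}dx\le\int\sqrt{\gamma_\pm(x)\gamma_\pm(x+\zeta)}\,dx\le e^{-\|\zeta\|^2/16}.
\]
If $|\zeta_1|\le1/2$ and $g(x)\ne g(x+\zeta)$, then both $x$ and $x+\zeta$ lie in the slab. The Dirichlet form of the walk therefore satisfies
\[
\mathcal E(g)\le\frac C\Gamma E\big[\zeta_1^2e^{-\|\zeta\|^2/16}\big]+CE\big[1\{|\zeta_1|>1/2\}e^{-\|\zeta\|^2/16}\big].
\]
Condition on $\|\zeta\|=r$. The first expectation becomes $(r^2/d)e^{-r^2/16}\le C/d$. The second is at most $2\exp\{-d/(8r^2)-r^2/16\}\le2e^{-\sqrt d/6}$. Since $\ln\Gamma\le\sqrt d/10$, we get $\mathcal E(g)\le C/(d\,\Gamma)$, which bounds the gap.

Start the walk, with kernel $P$, from the $2$-warm law $(1+g)Q$. Since $1-\lambda^j\le j(1-\lambda)$ on $[-1,1]$, the mean of $g$ after $j$ steps is $\langle g,P^jg\rangle_Q\ge0.6-j\mathcal E(g)$. The distance from $Q$ is at least half of this, and so it exceeds $1/4$ while $j\mathcal E(g)<0.1$.
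\end{proof}

\section{Results quoted from the literature}\label{app:facts}

\begin{itemize}
\item[\textbf{F.1}] If $\osc\ln(\pi/\pi_1)\le b$, then the Metropolis chains for $\pi$ and $\pi_1$ with a common symmetric proposal have spectral gaps within a factor $e^b$ of each other \cite[Proposition~2.3]{MP}. We also use a consequence of the spectral theorem: a lazy reversible chain with gap $\lambda$ is within $\sqrt Me^{-\lambda j}$ of stationarity after $j$ steps from an $M$-warm start.

\item[\textbf{F.2}] For a normal target on $\RR^k$ whose precision matrix has eigenvalues in $[a,b]$, $a>0$, the Metropolis walk with increments $N(0,\sigma^2I)$ has spectral gap at least $10^{-4}a\sigma^2\exp(-2bk\sigma^2)$ \cite[Theorem~1]{ALPW}.

\item[\textbf{F.3}] Assume C.1, and restrict $N(\mu,J^{-1}/(1+\epsilon_2))$ to $K$. For this target, the Gaussian walk with standard deviation $1/(120\kappa^2d)$ has conductance at least $1/(C_\kappa d)$. This is Theorem~2 with Lemma~4 of \cite{BC}, in the case of zero errors. By Cheeger's inequality \cite{LS}, the spectral gap is at least $1/(C_\kappa d^2)$.

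\item[\textbf{F.4}] Let $Y,Y'$ be jointly normal vectors, each with the standard normal law $\gamma$, with cross-covariance $\varrho I$. Then $E[g(Y)g(Y')]\le\|g\|^2_{L^{1+|\varrho|}(\gamma)}$. This is Nelson's hypercontractivity theorem \cite{Nelson}.

\item[\textbf{F.5}] Let $y\sim N(0,S)$, let $f$ be a smooth Lipschitz map into a Euclidean space, and let $s\ge2$. Then $\|f(y)-Ef(y)\|_{L^s}\le C\sqrt{s\|S\|}\,\big\|\,\|\nabla f(y)\|_F\big\|_{L^s}$. This is the Maurey--Pisier inequality \cite[Theorem~2.2]{Pisier}, combined with the moment bound for a normal vector.

\item[\textbf{F.6}] An $r\times k$ standard normal matrix has norm at most $\sqrt r+\sqrt k+s$ with probability at least $1-e^{-s^2/2}$. For a standard normal vector $Y$ and a symmetric matrix $A$, we have $|Y^\top AY-\tr A|\le C(\|A\|_F\sqrt s+\|A\|s)$ with probability at least $1-2e^{-s}$. For $0\le s\le1$, $P\{\chi^2_d>(1+s)d\}\le e^{-ds^2/8}$. See \cite{Ver}.
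\end{itemize}

\end{document}
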